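\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\Box$\vskip 2ex}

\begin{document}

\title{Saddle points for robust hypothesis testing with a relative entropy tolerance and many observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimax testing from $n$ independent observations whose density lies, under each hypothesis, in a relative entropy ball. The saddle point was known for $n=1$, and the optimal error exponent for $n\to\infty$. We show that the existence of an exact saddle point for all large $n$ is governed by a sharp threshold on the tails of the nominal likelihood ratio. For lighter tails, there is a unique least favorable pair, which depends on $n$, and a likelihood ratio test for this pair is exactly minimax. For heavier tails, the saddle point fails to exist. Gaussian signaling with equal tolerances is of the first kind, and signaling in asymmetric Laplace noise is of the second. In both cases we find the minimax error up to a factor $1+o(1)$, and a test which achieves it. Neither symmetry nor monotonicity is assumed.
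\end{abstract}

\begin{IEEEkeywords}
Robust detection, relative entropy, saddle point, least favorable densities, fixed sample size, exact asymptotics.
\end{IEEEkeywords}

\section{Introduction}

A robust test minimizes the largest error probability over neighborhoods of two nominal models. For contamination neighborhoods, and more generally for 2-alternating capacities, Huber and Strassen \cite{Hub,HS} found one pair of distributions which is least favorable for all thresholds and sample sizes. Relative entropy balls fall outside this theory. For a single observation, Levy \cite{Levy} constructed their saddle point, assuming symmetric nominal densities, a monotone likelihood ratio (LR), equal tolerances and equal priors. G\"ul and Zoubir \cite{GZ1,GZ2} removed these restrictions. However, the resulting densities lack the stochastic ordering which carries Huber's solution over to several observations; see \cite{GZ1,Gul2} and the survey \cite{FZP}.

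Work on several observations has therefore used weaker notions of optimality. Following the asymptotic study of Dabak and Johnson \cite{DJ}, G\"ul \cite{Gul1} identified the pair of densities which gives the best error exponent. Tests based on such a closest pair obey nonasymptotic bounds for other convex hypotheses as well \cite{GJN,VE}. Vera-Sig\"uenza and Esposito \cite{VE} also obtained the polynomial order of the error in a Neyman-Pearson problem on a finite alphabet. Their exact optimality result again requires stochastic ordering. To our knowledge, it has remained undecided whether the problem of \cite{Levy} has a saddle point for $n$ observations when the least favorable densities are allowed to depend on $n$.

We answer this question for large $n$, apart from a borderline case, whenever the distribution of the nominal LR is not purely singular. Each hypothesis has a tail index $p_j\in[1,\infty]$ and a critical value $p_j^{\rm c}\in(1,\infty)$. If both indices exceed their critical values, an exact saddle point exists for every large $n$. If either index is below its critical value, this is false. The two examples of \cite{Levy} lie on opposite sides of the threshold. Without any tail condition, we also show that the exponent-optimal statistic of \cite{Gul1}, used with the Bayesian threshold, achieves the minimax error itself up to a factor $1+o(1)$, and we evaluate this error.

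Section \ref{sec:formu} states the minimax problem. Section \ref{sec:saddle} contains the results and their proofs, Section \ref{sec:ex} applies them to examples, and Section \ref{sec:conc} lists what remains open.

\section{Problem Formulation}
\label{sec:formu}

Let $f_0,f_1$ be probability densities on a $\sigma$-finite measure space, and let $L=f_1/f_0$. Under $H_j$, the observations $Y_1,\ldots,Y_n$ are independent, with a common density in
\[
\F_j=\{g: D(g|f_j)\le\epsilon_j\},\qquad D(g|f)=\int g\ln(g/f),
\]
where $\epsilon_j>0$. We write $P_g$ and $E_g$ when the common density is $g$. The priors are $\pi_0,\pi_1>0$, and $t=\ln(\pi_0/\pi_1)$. A test selects $H_1$ with probability $\delta(y_1,\ldots,y_n)$. Its error probabilities are
\[
P_F(\delta,g_0)=E_{g_0}\delta,\qquad P_M(\delta,g_1)=E_{g_1}(1-\delta),\qquad P_E=\pi_0P_F+\pi_1P_M .
\]
The upper and lower values of the problem are
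\begin{equation}
\overline R_n=\min_\delta\max_{\F_0\times\F_1}P_E,\qquad
\underline R_n=\max_{\F_0\times\F_1}\min_\delta P_E
=\max_{\F_0\times\F_1}\int\min(\pi_0g_0^{\otimes n},\pi_1g_1^{\otimes n}).
\label{game}
\end{equation}

These extrema are attained. Indeed, the tests form a weak* compact set, and each ball is convex, uniformly integrable and weakly compact in $L^1$. Also, $g\mapsto g^{\otimes n}$ is weakly sequentially continuous on $\F_j$, since convergence holds on rectangles and the products stay in a relative entropy ball.

A pair attaining $\underline R_n$ is called {\it maximin}. A {\it saddle point} consists of a test $\delta_n$ and a least favorable pair $(g_{0,n},g_{1,n})\in\F_0\times\F_1$ such that
\begin{equation}
P_E(\delta,g_{0,n},g_{1,n})\ge P_E(\delta_n,g_{0,n},g_{1,n})\ge P_E(\delta_n,g_0,g_1)
\label{saddle}
\end{equation}
for all $\delta$ and all $g_j\in\F_j$. It exists if and only if $\overline R_n=\underline R_n$, and its pair is then maximin.

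We will use Sion's theorem \cite{Sion}: an infimum and a supremum over convex sets, one of them compact, can be exchanged if the function is convex and lower semicontinuous in the minimizing variable, and concave and upper semicontinuous in the other. It applies to (\ref{game}) for $n=1$. For $n>1$ it does not, because $P_E$ is not concave in the densities.

\section{Saddle Point Specification}
\label{sec:saddle}

The following conditions are in force throughout.
\vskip 1ex
\noindent{\it Assumptions:}
\begin{itemize}
\item[i)] The densities $f_0,f_1$ are positive, and $\F_0\cap\F_1=\emptyset$.
\item[ii)] The distribution of $\ln L$ under $f_0$ has a nonzero absolutely continuous component.
\end{itemize}
\vskip 1ex
\noindent{\it Remarks:}
\begin{itemize}
\item[a)] For densities on $\mathbb R$, ii) holds as soon as $L$ has a continuous nonzero derivative on some interval.
\item[b)] Exchanging the hypotheses preserves the assumptions, so we usually give proofs for $H_0$ only. The letters $c,C$ denote positive constants which may change from line to line. They do not depend on $n$, on the observations, or on densities selected from the balls. Estimates are meant for large $n$, and null sets are ignored.
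\end{itemize}
\vskip 1ex

Let $B_s(g_0,g_1)=\int g_0^{1-s}g_1^s$. We start from the pair which determines the error exponent, called here the {\it Chernoff pair}. Its form (\ref{star}) is due to G\"ul \cite{Gul1}. We include a proof because we also need (\ref{pyth}), a Pythagorean inequality of the type introduced in \cite{Csi}.

\begin{lem}\label{l1}
There are a unique $u\in(0,1)$ and a unique $(g_0^*,g_1^*)\in\F_0\times\F_1$ such that
\[
B_u(g_0,g_1)\le\rho:=B_u(g_0^*,g_1^*)\le B_s(g_0^*,g_1^*)
\]
for all $g_j\in\F_j$ and $s\in(0,1)$. We have $0<\rho<1$ and $D(g_j^*|f_j)=\epsilon_j$. With $h=\ln(g_1^*/g_0^*)$ and some $\alpha_j,Z_j>0$,
\begin{equation}
g_0^*=f_0\exp(\alpha_0e^{uh})/Z_0,\qquad g_1^*=f_1\exp(\alpha_1e^{(u-1)h})/Z_1 .
\label{star}
\end{equation}
Moreover, for $g_j\in\F_j$,
\begin{equation}
\int e^{uh}g_0\le\rho-\frac{D(g_0|g_0^*)}{\alpha_0},\qquad
\int e^{(u-1)h}g_1\le\rho-\frac{D(g_1|g_1^*)}{\alpha_1}.
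\label{pyth}
\end{equation}
\end{lem}

\pf The function $B_s$ is convex in $s$. It is concave and norm continuous in the pair, hence weakly upper semicontinuous. Its maximum over the balls is less than one, and is at least $B_s(f_0,f_1)$, which tends to one as $s\to0$ or $1$. This maximum is therefore minimized at an interior point $u$, and Sion's theorem supplies $(g_0^*,g_1^*)$.

The nominal pair is strictly feasible. Hence there are $\lambda_j\ge0$ such that $(g_0^*,g_1^*)$ maximizes $B_u-\sum_j\lambda_jD(g_j|f_j)$ over all densities of finite divergence. These are dense among all densities, so $\lambda_j=0$ would give $\rho=1$. Thus $\lambda_j>0$ and both constraints are active. If $g_j^*$ vanished on a set of positive measure, mixing it with a fraction $\tau$ of $f_j$ would increase the Lagrangian by at least $c\tau\ln(1/\tau)-C\tau$. So $g_j^*>0$. Differentiating along $g_j^*(1+\tau\xi)$, with $\xi$ bounded and centered, gives (\ref{star}).

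Now $D(g_0|f_0)=D(g_0|g_0^*)+\alpha_0\int e^{uh}g_0-\ln Z_0$ and $\epsilon_0=\alpha_0\rho-\ln Z_0$, which proves (\ref{pyth}). By H\"older's inequality,
\begin{equation}
B_u(g_0,g_1)\le\Big(\int e^{uh}g_0\Big)^{1-u}\Big(\int e^{(u-1)h}g_1\Big)^u .
\label{holder}
\end{equation}
Together with (\ref{pyth}), this shows that no other pair attains $\rho$. Finally, $u$ is unique by strict convexity in $s$. \eop

According to (\ref{star}), $h=\psi(\ln L)$, where $\psi$ is the inverse of
\begin{equation}
\Psi(x)=x+\alpha_0e^{ux}-\alpha_1e^{(u-1)x}+\ln(Z_1/Z_0).
\label{Psi}
\end{equation}
Under the density $m=e^{uh}g_0^*/\rho$, the variable $h$ has mean zero, by the minimality of $u$, and a variance $\sigma^2\in(0,\infty)$.

For $s,x\ge0$, define
\begin{align*}
\Lambda_0(s)&=\ln\int e^{sh}g_0^*, &
\kappa_0(x)&=\inf_{s\ge0}\,[sx+\Lambda_0(s)]-\ln\rho,\\
\bar\Lambda_0(s)&=\sup_{g\in\F_0}\ln\int e^{sh}g, &
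\bar\kappa_0(x)&=\inf_{s\ge0}\,[sx+\bar\Lambda_0(s)]-\ln\rho .
\end{align*}
The {\it tail index} and {\it critical value} under $H_0$ are
\begin{equation}
p_0=\liminf_{z\to\infty}\frac{\ln\ln\big(1/P_{f_0}[\ln L>z]\big)}{\ln z},\qquad
p_0^{\rm c}=\sup_{x>0}\frac{\bar\kappa_0(x)}{\kappa_0(x)} .
\label{index}
\end{equation}
A tail $\exp(-z^p)$ has index $p$, and $p_0=\infty$ if $L$ is bounded. Markov's inequality gives $p_0\ge1$. The quantities $p_1,p_1^{\rm c}$ are defined by exchanging the hypotheses, which replaces $L,h,u$ by $1/L,-h,1-u$.

For a permutation invariant test $\delta_n$ and a pair $(g_{0,n},g_{1,n})$, the normalized error probabilities given one observation are
\[
A_{0,n}(y)=\frac{E_{g_{0,n}}\delta_n(y,Y_2,\ldots,Y_n)}{P_F(\delta_n,g_{0,n})},\qquad
A_{1,n}(y)=\frac{1-E_{g_{1,n}}\delta_n(y,Y_2,\ldots,Y_n)}{P_M(\delta_n,g_{1,n})}.
\]
Our main result is as follows.

\begin{theo}\label{t1}
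Let Assumptions i)--ii) hold.
\begin{itemize}
\item[a)] Suppose that $p_0>p_0^{\rm c}$ and $p_1>p_1^{\rm c}$. Then there is $n_0$ such that (\ref{game}) has a saddle point for every $n\ge n_0$. The least favorable pair is unique and satisfies
\begin{equation}
g_{j,n}=f_j\exp(a_{j,n}A_{j,n})/Z_{j,n},\qquad D(g_{j,n}|f_j)=\epsilon_j ,
\label{lfd}
\end{equation}
with constants $a_{j,n},Z_{j,n}>0$. The test $\delta_n$ compares $\sum_k\ln(g_{1,n}/g_{0,n})(Y_k)$ with $t$, with possible randomization on ties. The second inequality of (\ref{saddle}) remains valid if the independent observations have different densities in $\F_j$.
\item[b)] Suppose that $p_j<p_j^{\rm c}$ for some $j$. Then (\ref{game}) has no saddle point for infinitely many $n$. If the lower limit defining $p_j$ is a limit, it has none for all large $n$. For these $n$, every Bayes test of every maximin pair has worst-case error at least $e^{cn}\rho^n$, whereas $\underline R_n\le\rho^n$.
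\end{itemize}
\end{theo}
\vskip 1ex

For $n=1$, (\ref{lfd}) is the exponential tilt found in \cite{Levy}. The threshold can be understood informally as follows. An observation which moves the least favorable log-LR by $nx$ has $\ln L\approx e^{n\kappa_0(x)}$. The tolerance allows such an observation to have probability about $e^{-np_0\kappa_0(x)}$. When it occurs, a suitable density for the other observations raises the false alarm probability by a factor $e^{n\bar\kappa_0(x)}$. This deviation is profitable when $\bar\kappa_0(x)>p_0\kappa_0(x)$.

The proof requires four more lemmas. We drop the subscript $0$ from $\Lambda,\bar\Lambda,\kappa,\bar\kappa$, and put $I=-\ln\rho$.

\begin{lem}\label{l2}
The infima defining $\kappa,\bar\kappa$ are attained in $[0,u]$. Both functions are concave, nondecreasing and zero at the origin. For $x>0$ we have $0<\kappa(x)\le\bar\kappa(x)\le\min(ux,I)$, and $\kappa(x)/x\to u$ as $x\to0$. Furthermore,
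\begin{equation}
1<p_0^{\rm c}\le I/\kappa(I/u)<\infty .
\label{pc}
\end{equation}
\end{lem}

\pf The functions $\Lambda,\bar\Lambda$ are lower semicontinuous and vanish at $0$. They satisfy $\bar\Lambda(u)=\Lambda(u)=\ln\rho$ by (\ref{pyth}), and $\bar\Lambda(s)\ge\Lambda(s)>\ln\rho$ for $s\ne u$. This gives all assertions preceding (\ref{pc}). Concavity and monotonicity give $\kappa(x)\ge\kappa(I/u)\min(ux/I,1)$, hence the upper bound.

For $0<s<u$, the functions $1,e^{sh},e^{uh}$ are linearly independent in $L^1(g_0^*)$, by ii). So some bounded $\xi$ satisfies
\[
\int\xi g_0^*=0,\qquad\int\xi e^{uh}g_0^*<0,\qquad\int\xi e^{sh}g_0^*>0 .
\]
By (\ref{star}), $(1+\tau\xi)g_0^*\in\F_0$ for small $\tau>0$. Thus $\bar\Lambda(s)>\Lambda(s)$. For $x=-\Lambda'(u/2)>0$, the only minimizer of $sx+\Lambda(s)$ is $u/2$, so $\bar\kappa(x)>\kappa(x)$. \eop

Next comes a local limit theorem, proved by the standard device of splitting off a uniform component. Call a sequence of functions $h_n$ {\it regular} if $h_n=\psi_n(\ln L)$ with $\psi_n$ 1-Lipschitz, and $h_n\to h$ in probability under $m$. The constant sequence $h$ is regular, since $\Psi'\ge1$. Put
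\[
G(z)=e^{-z^2/(2\sigma^2)},\qquad\omega(w)=\frac1{\sigma\sqrt{2\pi}}\int_{\mathbb R}w(x)\,dx .
\]
By convergence in $C^2$ we mean uniform convergence on $\mathbb R$ of a function and its first two derivatives.

\begin{lem}\label{l3}
Let $h_n$ be regular, and let $w\ge0$ be bounded with $0<\omega(w)<\infty$. For each $n$, let $Y_1,\ldots,Y_N$ be independent with densities $m_{n,k}$, where $N/n\to1$ and $\max_k\|m_{n,k}-m\|_1\to0$. Put $S=\sum_kh_n(Y_k)$.
\begin{itemize}
\item[a)] If $\sup_{n,k}E|h_n(Y_k)|^3<\infty$, there are functions $G_n\to G$ in $C^2$ such that, uniformly in $x$,
\[
\sqrt n\,Ew(x+S)=\omega(w)\,G_n\Big(\frac{x+ES}{\sqrt n}\Big)+o(1/n),\qquad P[S=x]=o(n^{-2}).
\]
\item[b)] Without the moment condition, $\sup_x\sqrt n\,Ew(x+S)\le\omega(w)+o(1)$.
\end{itemize}
\end{lem}

Since the array is arbitrary, these estimates hold uniformly over any family of arrays which satisfies the hypotheses uniformly.
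\vskip 1ex

\pf a) By ii), the law of $\ln L$ under $m$ dominates $2b$ times Lebesgue measure on a set $X$ with $|X|>0$, for some $b>0$. The derivative $\psi'$ is continuous and positive. Around a density point of $X$ we can therefore find a compact interval $K$, with endpoints in the support of this law, such that $J=\psi(K)$ satisfies $|K\setminus X|<|J|/100$. Regularity implies $\psi_n\to\psi$ at the endpoints.

As $\psi_n$ is 1-Lipschitz, it maps Lebesgue measure on $K$ to a measure which dominates Lebesgue measure on $\psi_n(K)$. So the law of $h_n(Y_k)$ dominates $2b$ times Lebesgue measure on $J$, minus a measure of mass at most $b|J|/10$. It thus dominates $b$ times Lebesgue measure on a subset of $J$ of measure $0.9|J|$. The convolution of two such laws dominates the constant density $0.3b^2|J|$ on a fixed interval of length $|J|$. It can be written as $\beta U+(1-\beta)Q$, where $U$ is a fixed uniform law, $\beta\in(0,1)$ is fixed, and $Q$ is a probability law.

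Group the summands in $M=\lfloor N/2\rfloor$ pairs and expand the law of $S$. The terms with fewer than four factors $U$ have total mass $O(e^{-cn})$. The other terms add up to a measure with a density $q_n$, whose Fourier transform satisfies
\[
|\hat q_n(\theta)|\le M^4|\hat U(\theta)|^4\big(1-\beta+\beta|\hat U(\theta)|\big)^{M-4}\le C\theta^{-4}e^{-cn}
\]
for $|\theta|\ge\theta_0$, given any $\theta_0>0$. The variances of the summands tend uniformly to $\sigma^2$, and their third moments are bounded. So if $\theta_0$ is small, the characteristic function of $S$ has modulus at most $e^{-cn\theta^2}$ for $|\theta|\le\theta_0$. It differs from $\hat q_n$ by $O(e^{-cn})$. Lyapunov's central limit theorem and Fourier inversion now give
\[
\tilde q_n(z):=\sqrt n\,q_n(ES+\sqrt nz)\to G(z)/(\sigma\sqrt{2\pi})\quad\mbox{in }C^2 .
\]
Take $G_n(z)=\omega(w)^{-1}\int w(\xi)\tilde q_n(\xi/\sqrt n-z)\,d\xi$.

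b) Write $m_{n,k}=(1-\tau_n)m'_{n,k}+\tau_nm''_{n,k}$, where $\tau_n\to0$ and the density $m'_{n,k}$ is proportional to $\min(m_{n,k},m)1\{|h_n-h|\le1\}$. The densities $m'_{n,k}$ satisfy the hypotheses of a). By Chebyshev's inequality, outside an event of probability $O(n^{-3/4})$, at most $N\tau_n+n^{7/8}$ observations are drawn from the second component. Condition on their indices and values, apply a) to the others, and use $G\le1$. \eop

From now on we fix
\[
w(x)=e^{-ux}1\{x\ge t\},\qquad v(x)=\min(\pi_0e^{-ux},\pi_1e^{(1-u)x}).
\]
The Bayes error of the Chernoff pair is $\rho^nE_mv(\sum_kh(Y_k))$. Lemma \ref{l3}, which for a fixed pair gives the Bahadur-Rao asymptotics \cite{BR}, yields
\begin{equation}
\underline R_n\ge(1+o(1))\,\omega(v)\rho^n/\sqrt n .
\label{lower}
\end{equation}
Let $(g_{0,n},g_{1,n})$ be {\it any} sequence of maximin pairs, and write
\[
h_n=\ln\frac{g_{1,n}}{g_{0,n}},\qquad S_k=\sum_{i=1}^kh_n(Y_i),\qquad
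\rho_n=B_u(g_{0,n},g_{1,n}),\qquad m_n=\frac{g_{0,n}^{1-u}g_{1,n}^u}{\rho_n}.
\]

\begin{lem}\label{l4}
For large $n$, the pair has a permutation invariant Bayes test $\delta_n$ for which (\ref{lfd}) holds. The sequence $h_n$ is regular. We have $g_{j,n}\to g_j^*$ and $m_n\to m$ in $L^1$, $a_{j,n}\to\rho\alpha_j$, $Z_{j,n}\to Z_j$, and
\begin{equation}
\rho_n^n\sim\rho^n,\qquad\int h_nm_n=o(n^{-1/2}),\qquad
P_n:=P_F(\delta_n,g_{0,n})\sim\omega(w)\rho^n/\sqrt n .
\label{center}
\end{equation}
Uniformly in $y$,
\begin{equation}
A_{0,n}=\rho^{-1}e^{uh_n}[G(h_n/\sqrt n)+o(1)],\qquad
A_{1,n}=\rho^{-1}e^{(u-1)h_n}[G(h_n/\sqrt n)+o(1)].
\label{Aasym}
\end{equation}
\end{lem}

\pf Since $\underline R_n\le\rho_n^n\le\rho^n$, (\ref{lower}) gives $\rho_n\to\rho$. By (\ref{pyth}), (\ref{holder}) and Pinsker's inequality, $g_{j,n}\to g_j^*$. Hence $h_n\to h$ in probability, and $m_n\to m$ by Scheff\'e's lemma. As $h$ takes both signs, both error probabilities of any Bayes test are positive for large $n$.

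For $g_j\in\F_j$, let $\Phi_j$ be the derivative at $\tau=0$ of $\pi_j(g_{j,n}+\tau(g_j-g_{j,n}))^{\otimes n}$. By dominated convergence, the right derivative of the Bayes error is the minimum of
\[
\int[\delta\Phi_0+(1-\delta)\Phi_1]
\]
over the Bayes tests $\delta$ of $(g_{0,n},g_{1,n})$. This minimum is nonpositive, because the pair is maximin. The integral is affine in $\delta$ and in $(g_0,g_1)$, and the Bayes tests form a convex weak* compact set. By Sion's theorem, one Bayes test makes the integral nonpositive for all $(g_0,g_1)$. Let $\delta_n$ be its average over permutations. Then $g_{j,n}$ maximizes $\int A_{j,n}g$ over $\F_j$.

Suppose that the multiplier of the entropy constraint vanishes for $j=0$. Then $A_{0,n}$ is constant, hence equal to one, almost surely under $g_{0,n}$. Under the density $\delta_ng_{0,n}^{\otimes n}/P_n$, each observation then has density $g_{0,n}$, while $S_n\ge t$. Taking expectations gives $-nD(g_{0,n}|g_{1,n})\ge t$, which is false for large $n$. The same argument applies to $j=1$. So both multipliers are positive, and the Gibbs variational principle gives (\ref{lfd}). In particular,
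\begin{equation}
\ln L=h_n+a_{0,n}A_{0,n}-a_{1,n}A_{1,n}+\ln(Z_{1,n}/Z_{0,n}).
\label{self}
\end{equation}
If $h_n(y)<h_n(y')$, then $A_{0,n}(y)\le A_{0,n}(y')$ and $A_{1,n}(y)\ge A_{1,n}(y')$. Therefore $h_n(y')-h_n(y)\le\ln L(y')-\ln L(y)$, which proves regularity.

We have
\begin{equation}
\int e^{-uh_n}m_n=\int e^{(1-u)h_n}m_n=1/\rho_n ,
\label{expmom}
\end{equation}
so Lemma \ref{l3}a) applies under $m_n$. It gives
\[
\underline R_n=\rho_n^nE_{m_n}v(S_n)=\frac{\omega(v)\rho_n^n}{\sqrt n}\Big[G\Big(\sqrt n\int h_nm_n\Big)+o(1)\Big].
\]
Comparison with (\ref{lower}) proves the first two parts of (\ref{center}). Except on $\{S_n=t\}$, we have $\delta_ng_{0,n}^{\otimes n}=\rho_n^nw(S_n)m_n^{\otimes n}$. Lemma \ref{l3}a), with $n$ and then $n-1$ summands, gives the third part and (\ref{Aasym}). Finally, $A_{0,n}\to e^{uh}/\rho$ and $a_{0,n}A_{0,n}-\ln Z_{0,n}\to\alpha_0e^{uh}-\ln Z_0$ in probability. As $h$ is not constant, the coefficients converge. \eop

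Formula (\ref{Aasym}) gives no lower bound when $h_n\gg\sqrt n$. The next lemma covers that range.

\begin{lem}\label{l5}
\begin{itemize}
\item[a)] If the densities $g_n$ converge to $g$ in $L^1$ and $0<x'<x$, then
\[
\liminf_n\frac1n\ln P_{g_n}[S_{n-1}>t-nx]\ge\inf_{s\ge0}\Big[sx'+\ln\int e^{sh}g\Big].
\]
\item[b)] For each $\eta\in(0,1)$, we have $A_{0,n}\ge c\exp\big((1-\eta)n\kappa(h_n/n)\big)$ on $\{h_n\ge0\}$.
\end{itemize}
\end{lem}

\pf a) By Cram\'er's theorem, which needs no moment condition \cite{CP}, the right side equals $\lim_kk^{-1}\ln P_g[\sum_{i\le k}h(Y_i)\ge-kx']$. Fix $k$ and $x''\in(x',x)$, and cut $S_{n-1}$ into blocks of length $k$. The event on the left occurs if all block sums exceed $-kx''$ and the leftover terms exceed a fixed negative constant. The law of $h_n$ under $g_n$ converges to that of $h$ under $g$. Let $n\to\infty$ and then $k\to\infty$.

b) For $0\le h_n\le\sqrt n$, use (\ref{Aasym}) and $\kappa(x)\le ux$. It remains to show that every sequence $x_n\ge\sqrt n$ satisfies
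\[
\ln\big(P_{g_{0,n}}[S_{n-1}>t-x_n]/P_n\big)\ge(1-o(1))\,n\kappa(x_n/n).
\]
We may assume that $x_n/n\to x\in[0,\infty]$. If $x>0$, this follows from a) and (\ref{center}).

If $x=0$, let $\Theta_n(s)=\ln B_s(g_{0,n},g_{1,n})$. By (\ref{expmom}), this function and its first three derivatives converge to those of $\Lambda$, uniformly near $u$. So there are $s_n\to u$ with $(n-1)\Theta_n'(s_n)=t-x_n$. Tilt $g_{0,n}$ by $e^{s_nh_n}$. For fixed $\eta'>0$, the central limit theorem shows that the event $0<S_{n-1}+x_n-t\le\eta'\sqrt n$ has tilted probability at least $c$. Hence
\[
P_{g_{0,n}}[S_{n-1}>t-x_n]\ge c\exp\big((n-1)\Theta_n(s_n)+s_n(x_n-t)-\eta'\sqrt n\big).
\]
By convexity and (\ref{center}), $\Theta_n(s_n)\ge\ln\rho_n-o(n^{-1/2})$, and $P_n\le C\rho_n^n$. The logarithm to be estimated is thus at least $(u-\eta'-o(1))x_n$. This suffices, since $\eta'$ is arbitrary and $n\kappa(x_n/n)\le ux_n$. \eop

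\noindent{\it Proof of Theorem \ref{t1}a):} Take the test of Lemma \ref{l4}. Being a Bayes test, it satisfies the first inequality of (\ref{saddle}). We show that, for large $n$, $g_{0,n}^{\otimes n}$ is the only maximizer of its false alarm probability among products $g^{(1)}\otimes\cdots\otimes g^{(n)}$ with $g^{(k)}\in\F_0$.
\vskip 1ex

{\it Step 1: A weight function.} Fix $p\in(p_0^{\rm c},p_0)$ and let $W=(1+\ln^+L)^p$. By (\ref{index}), $\int e^{\lambda W}f_0<\infty$ for every $\lambda$. Hence
\begin{equation}
\int Wg\le\epsilon_0+\ln\int e^Wf_0\le C\qquad(g\in\F_0).
\label{Wmom}
\end{equation}
By (\ref{Aasym}), $A_{0,n}\le C$ where $h_n<0$, and $A_{1,n}\le C$ where $h_n\ge0$. So (\ref{self}) gives $A_{0,n}\le C(1+\ln^+L)$ everywhere. Together with (\ref{lfd}), this implies $\int e^{2W}g_{0,n}\le C$. Together with Lemma \ref{l5}b) and $\bar\kappa\le p_0^{\rm c}\kappa$, it implies that for some $\gamma>0$,
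\[
V^{1+2\gamma}\le CW,\qquad\mbox{where }V=\exp\big(n\bar\kappa(h_n^+/n)\big).
\]
By Lemma \ref{l2}, we can choose $x_0>0$ such that $(1+2\gamma)\bar\kappa(x)\ge(1+\gamma)ux$ on $[0,x_0]$. Let $\B=\{h_n>nx_0\}$. Then
\begin{equation}
V\le Ce^{-cn}W\ \mbox{ on }\B,\qquad e^{(1+\gamma)uh_n^+}\le CW\ \mbox{ on }\B^c .
\label{VW}
\end{equation}

{\it Step 2: Observations in $\B$ are negligible.} Uniformly in $s\in[0,u]$ and $g\in\F_0$,
\begin{equation}
\int_{\B^c}e^{sh_n}g\le e^{\bar\Lambda(s)+o(1)} .
\label{mgf}
\end{equation}
Indeed, for any $\eta>0$ the set $\{h_n\le h+\eta\}$ contributes at most $e^{\bar\Lambda(s)+\eta}$. By uniform integrability, the probability of its complement tends to zero uniformly on $\F_0$. That complement contributes $o(1)$, by (\ref{Wmom}), (\ref{VW}) and H\"older's inequality. Since $e^{\bar\Lambda}\ge\rho$, (\ref{mgf}) follows.

Fix the values $y_1,\ldots,y_\ell$ of $\ell\in\{0,1,2\}$ observations, and give the others densities $g^{(k)}\in\F_0$. We claim that
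\begin{equation}
P[S_n\ge t\mbox{ and some observation lies in }\B]\le Ce^{-cn}P_n\prod_{i\le\ell}W(y_i).
\label{big}
\end{equation}
Consider the event that $T$ is the set of indices $k>\ell$ with $Y_k\in\B$. Condition on the observations indexed by $T$, and let $z$ be the sum of $h_n^+$ over these and the fixed observations. By Chernoff's bound, (\ref{mgf}) and $\bar\Lambda\ge\ln\rho$, the probability that the other observations avoid $\B$ and $S_n\ge t$ is at most
\[
\rho^{n-\ell-|T|}\exp\big(n\bar\kappa(z/n)+o(n)\big).
\]
The concave function $\bar\kappa$ is subadditive, so $e^{n\bar\kappa(z/n)}$ is at most the product of the corresponding values of $V$. After integration using (\ref{Wmom}) and (\ref{VW}), the contribution of $T$ is at most
\[
\rho^ne^{o(n)}(Ce^{-cn})^{|T|}\prod_{i\le\ell}V(y_i).
\]
The sum of $(Ce^{-cn})^{|T|}$ over nonempty $T$ is exponentially small. The empty set counts only if some $y_i\in\B$, and then (\ref{VW}) supplies the small factor. This proves (\ref{big}).
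\vskip 1ex

{\it Step 3: Change of measure.} Let $\chi=e^{uh_n}1_{\B^c}/r$, where $r$ is chosen so that $\int\chi g_{0,n}=1$. The density $\chi g_{0,n}$ is $m_n$ conditioned on $\B^c$. By (\ref{center}), (\ref{expmom}) and (\ref{VW}), it converges to $m$, and
\begin{equation}
r^n\sim\rho^n,\qquad\int h_n\chi g_{0,n}=o(n^{-1/2}),\qquad(1+|h_n|^3)\chi\le CW .
\label{chi}
\end{equation}
Put $\nu_k=g^{(k)}-g_{0,n}$ and $b_k=\int\chi\nu_k$. Let $\tilde E$ denote expectation when the free observations have densities $\chi g^{(k)}/(1+b_k)$. By (\ref{big}),
\begin{equation}
\frac{E[\delta_n|y_1,\ldots,y_\ell]}{P_n}
=\frac{r^n}{P_n}\prod_{i\le\ell}\chi(y_i)\prod_{k>\ell}(1+b_k)\,\tilde E[\delta_ne^{-uS_n}]
+O(e^{-cn})\prod_{i\le\ell}W(y_i).
\label{tilt}
\end{equation}
Here $r^n/P_n\sim\sqrt n/\omega(w)$. Also $\delta_ne^{-uS_n}\le w(S_n)$, with equality unless $S_n=t$.

Apply (\ref{tilt}) first with $\ell=1$ and all densities equal to $g_{0,n}$. Lemma \ref{l3}a) gives $A_{0,n}=\chi\,G_n(h_n/\sqrt n)+o(1/n)W$ for some $G_n\to G$ in $C^2$. Since $G'(0)=0$, it follows from (\ref{chi}) that
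\begin{equation}
A_{0,n}=G_n(0)\chi+o(n^{-1/2})W .
\label{Achi}
\end{equation}
For general densities, define
\[
\Delta_k=-\int A_{0,n}\nu_k\le1,\qquad\Delta=\sum_k\Delta_k,\qquad N_k=\int W|\nu_k| .
\]
As in the proof of (\ref{pyth}), formula (\ref{lfd}) gives $D(g^{(k)}|g_{0,n})\le a_{0,n}\Delta_k$. Thus $\Delta>0$ unless all $g^{(k)}$ equal $g_{0,n}$. We use the weighted Pinsker inequality of Bolley and Villani \cite{BV}: for densities $g,g'$ and any $W\ge0$,
\[
\int W|g-g'|\le\Big(\frac32+\ln\int e^{2W}g'\Big)\Big(\sqrt{D(g|g')}+\frac12D(g|g')\Big).
\]
By Step 1, it gives $N_k\le C\sqrt{\Delta_k}$. Integrating (\ref{Achi}) against $\nu_k$ gives $b_k=-\Delta_k/G_n(0)+o(n^{-1/2})N_k$. Consequently,
\begin{equation}
\sum_kN_k\le C\sqrt{n\Delta},\qquad
\sum_kb_k\le-\frac\Delta3+o(1),\qquad
\sum_k|b_k|\le2\Delta+o(1)\sqrt\Delta .
\label{sums}
\end{equation}

{\it Step 4: Any competitor is close to $g_{0,n}$.} Let $F(\tau)$ be the false alarm probability under the densities $g_{0,n}+\tau\nu_k$, divided by $P_n$. Suppose, for a contradiction, that for infinitely many $n$ there are densities with $\Delta>0$ and $F(1)\ge1$. By (\ref{tilt}) with $\ell=0$ and (\ref{sums}),
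\begin{equation}
1\le(1+o(1))\,e^{-\Delta/3}\,\frac{\sqrt n}{\omega(w)}\,\tilde Ew(S_n).
\label{loc}
\end{equation}
As $w$ is bounded, $\Delta=O(\ln n)$. So all but $o(n)$ indices satisfy $\Delta_k\le n^{-1/2}$. For these indices $N_k\to0$, and the tilted densities converge uniformly to $m$ in $L^1$. Condition on the other observations and apply Lemma \ref{l3}b). Then (\ref{loc}) becomes $1\le(1+o(1))e^{-\Delta/3}$. Hence $\Delta\to0$, and $\sum_k|b_k|=o(\sqrt\Delta)$.
\vskip 1ex

{\it Step 5: No close competitor exists.} The function $F$ is a polynomial with $F(0)=1$ and $F'(0)=-\Delta$. So $F(1)=1-\Delta+F''(\tau)/2$ for some $\tau\in(0,1)$. Moreover,
\[
F''(\tau)=\sum_{i\ne j}\iint\Gamma_{ij}(y,y')\nu_i(y)\nu_j(y'),
\]
where $\Gamma_{ij}(y,y')=E[\delta_n|Y_i=y,Y_j=y']/P_n$ is computed under the densities $g_{0,n}+\tau\nu_k\in\F_0$.

Apply (\ref{tilt}) with $\ell=2$ to these densities. We have $\prod_{k\ne i,j}(1+\tau b_k)\to1$. By (\ref{Wmom}), (\ref{chi}) and Step 4, the tilted densities converge uniformly to $m$ and give $h_n$ bounded third moments. The sum of the tilted means is $o(\sqrt n)+O(\sum_kN_k)=o(\sqrt n)$. With $z=(h_n(y)+h_n(y'))/\sqrt n$, Lemma \ref{l3}a) therefore gives
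\[
\Gamma_{ij}(y,y')=\chi(y)\chi(y')G_{ij}(z)+o(1/n)W(y)W(y'),
\]
where $G_{ij}\to G$ in $C^2$, uniformly in $i,j$. Since $G''$ is Lipschitz,
\[
G_{ij}(z)=G_{ij}(0)+G_{ij}'(0)z-\frac{z^2}{2\sigma^2}+o(1)z^2+O(|z|^3).
\]
By (\ref{chi}), the last two terms can be absorbed in $o(1/n)W(y)W(y')$. Put $\zeta_k=\int h_n\chi\nu_k=O(N_k)$. Integrating and summing, we find
\[
F''(\tau)\le C\Big(\sum_k|b_k|\Big)^2+\frac C{\sqrt n}\sum_k|b_k|\sum_kN_k
+o(1/n)\Big(\sum_kN_k\Big)^2
+\frac{\sum_k\zeta_k^2-(\sum_k\zeta_k)^2}{n\sigma^2}.
\]
The first three terms are $o(\Delta)$, by (\ref{sums}) and Step 4. The last is at most $C\Delta/n$, because the square of the sum enters with a negative sign. Thus $F(1)\le1-\Delta+o(\Delta)<1$, a contradiction.

The same argument applies to the miss probability of $\delta_n$, since $p_1>p_1^{\rm c}$. This proves (\ref{saddle}), also for unequal densities. Any maximin pair $(g_0,g_1)$ satisfies $P_E(\delta_n,g_0,g_1)\ge\underline R_n$, so it equals $(g_{0,n},g_{1,n})$. \eop

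\noindent{\it Proof of Theorem \ref{t1}b):} Take $j=0$ and $p\in(p_0,p_0^{\rm c})$. Choose $0<x'<x$ with $\bar\kappa(x')>p\kappa(x)$, and let $\eta>0$ be small. There is $g\in\F_0$ such that
\begin{equation}
\inf_{s\ge0}\Big[sx'+\ln\int e^{sh}g\Big]\ge\bar\kappa(x')+\ln\rho-\eta .
\label{swap}
\end{equation}
To see this, apply Sion's theorem to $\int\exp\big(s(x'+\min(h,K))\big)g$ on $[0,\infty)\times\F_0$. Its maximum over $g$ is lower semicontinuous in $s$, and tends to infinity with $s$ for $K\ge1$. As $K\to\infty$ it increases to $e^{sx'+\bar\Lambda(s)}$. The infima over $s$ therefore converge, and a large $K$ gives (\ref{swap}).

Let $\beta=\kappa(x)+\eta$. There are arbitrarily large $z$ for which $\mathcal E=\{\ln L>z\}$ satisfies $P_{f_0}[\mathcal E]\ge\exp(-z^p)$. For each of them take $n=\lfloor\beta^{-1}\ln z\rfloor$. If $p_0$ is a limit, all large $z$ qualify, and hence all large $n$.

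Let $s\in[0,u]$ attain the infimum defining $\kappa(x)$. On $\{h_n\le nx\}$, Chernoff's bound and Lemma \ref{l4} give
\[
A_{0,n}\le e^{s(nx-t)}B_s(g_{0,n},g_{1,n})^{n-1}/P_n=e^{n\kappa(x)+o(n)} .
\]
By (\ref{self}), $\ln L<e^{n\beta}\le z$ on this set. Thus $h_n>nx$ on $\mathcal E$. With $\gamma=\eta\epsilon_0z^{-p}$, consider
\[
\tilde g=(1-\eta)g+(\eta-\gamma)f_0+\gamma\,f_01_{\mathcal E}/P_{f_0}[\mathcal E].
\]
By convexity, $D(\tilde g|f_0)\le(1-\eta)\epsilon_0+\gamma z^p=\epsilon_0$. Let $\delta$ be any Bayes test of the maximin pair. Keep only the event that $Y_n$ is drawn from the third component of $\tilde g$ and all other observations from the first. Lemma \ref{l5}a) and (\ref{swap}) give
\begin{align*}
P_F(\delta,\tilde g)&\ge\gamma(1-\eta)^{n-1}P_g[S_{n-1}>t-nx]\\
&\ge\rho^n\exp\big(n[\bar\kappa(x')-p\beta-\eta+\ln(1-\eta)-o(1)]\big).
\end{align*}
For small $\eta$ the bracket has a positive limit. The sequence of maximin pairs was arbitrary, so the bound holds for all of them. The test of a saddle point would have worst-case error $\underline R_n\le\rho^n$, so no saddle point exists. \eop

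\noindent{\it Worst case test performance:} The tail condition does not affect the leading term of the minimax error. Let $\delta^*$ be the nonrandomized test which selects $H_1$ when $\sum_kh(Y_k)\ge t$.

\begin{theo}\label{t2}
Under Assumptions i)--ii) alone,
\begin{equation}
\underline R_n\sim\overline R_n\sim\max_{\F_0\times\F_1}P_E(\delta^*,g_0,g_1)
\sim\frac{\pi_0^{1-u}\pi_1^u}{u(1-u)\,\sigma\sqrt{2\pi n}}\;\rho^n .
\label{value}
\end{equation}
The worst-case error of $\delta^*$ has the same asymptotic form if the independent observations may have different densities in $\F_j$.
\end{theo}

\pf The right side is $\omega(v)\rho^n/\sqrt n$, so (\ref{lower}) is the required lower bound. For $g^{(k)}\in\F_0$, let $r_k=\rho^{-1}\int e^{uh}g^{(k)}\le1$. The false alarm probability of $\delta^*$ is
\[
\rho^n\Big(\prod_kr_k\Big)\tilde Ew\Big(\sum_kh(Y_k)\Big),
\]
where $Y_k$ now has density $e^{uh}g^{(k)}/(\rho r_k)$. If $\prod_kr_k\le1/n$, this is $O(\rho^n/n)$. Otherwise, all but $o(n)$ indices satisfy $r_k\ge1-n^{-1/2}$. By (\ref{pyth}), Pinsker's inequality and Scheff\'e's lemma, their tilted densities converge uniformly to $m$ in $L^1$. Conditioning on the other observations, Lemma \ref{l3}b) bounds the false alarm probability by $(\omega(w)+o(1))\rho^n/\sqrt n$. The miss probability obeys the same bound with $w_1(x)=e^{(1-u)x}1\{x<t\}$ in place of $w$. Since $v=\pi_0w+\pi_1w_1$, the result follows. \eop

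\section{Examples}
\label{sec:ex}

The first two examples use the nominal models of \cite{Levy}, in which a signal $\mp1$ is observed in additive noise. The priors are arbitrary.
\vskip 1ex

\noindent{\it Example 1:} Let the noise be Gaussian with variance $4/d^2$, and let $\epsilon_0=\epsilon_1<d^2/8$. This is the whole range of equal tolerances for which the balls are disjoint. The variable $\ln L$ is Gaussian with variance $d^2$, so $p_0=p_1=2$. We show that
\[
p_0^{\rm c}=p_1^{\rm c}\le4/3 .
\]
Hence an exact saddle point exists for all large $n$, at every signal to noise ratio and every such tolerance.

By symmetry and the uniqueness in Lemma \ref{l1}, $u=1/2$, $\alpha_0=\alpha_1=\alpha$ and $Z_0=Z_1$. So (\ref{Psi}) reads $\Psi(x)=x+2\alpha\sinh(x/2)$. Under $m$, the density of $h$ is proportional to $e^{-U}$, where
\[
U(x)=\frac{\Psi(x)^2}{2d^2}-\alpha\cosh\frac x2-\ln\Big(1+\alpha\cosh\frac x2\Big).
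\]
Differentiation gives
\[
\frac{U'(x)}x=\frac1{d^2}+\frac{\alpha\sinh(x/2)}x
\left[\frac{x\coth(x/2)+2+2\alpha\cosh(x/2)}{d^2}-\frac12-\frac1{2(1+\alpha\cosh(x/2))}\right].
\]
For $x>0$, the bracket increases to infinity, and the factor before it is positive and increasing. Thus $U'(x)/x$ crosses any level above $1/d^2$ at most once, and does so upward.

Since $\rho>B_{1/2}(f_0,f_1)=e^{-d^2/8}$, the level $1/(8I)$ is above $1/d^2$. The ratio of the density of $h$ to the $N(0,8I)$ density is therefore unimodal on $[0,\infty)$, and tends to zero. The difference $q$ of these two even densities is then nonnegative on an interval $[x_1,x_2]$ and nonpositive on the rest of $[0,\infty)$. Moreover, $\int q=\int q(x)\cosh(x/2)\,dx=0$, because $E_m\cosh(h/2)=1/\rho=e^I$.

For $0\le r\le1/2$, $\cosh(rx)$ is a concave function of $\cosh(x/2)$. Subtracting its chord between $x_1$ and $x_2$ leaves a function with the same signs as $q$. Hence $\int q(x)\cosh(rx)\,dx\ge0$, that is, $E_m\cosh(rh)\ge e^{4Ir^2}$. With $r=1/2-s$, this says $\Lambda(s)-\ln\rho\ge I(1-2s)^2$. Consequently,
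\[
\kappa(2I)\ge I\min_{0\le s\le1/2}[2s+(1-2s)^2]=3I/4,
\]
and (\ref{pc}) gives the claim.
\vskip 1ex

\noindent{\it Example 2:} For $0<a<b$, let $f_L(x)$ be the asymmetric Laplace density, proportional to $e^{-ax}$ for $x\ge0$ and to $e^{bx}$ for $x\le0$. Take $f_1(y)=f_L(y-1)$ and $f_0(y)=f_1(-y)$. For $y\ge1$, we have $\ln L(y)=(b-a)y+a+b$, and $f_0(y)$ is proportional to $e^{-by}$. So $P_{f_0}[\ln L>z]$ is a constant times $e^{-bz/(b-a)}$ for large $z$, and $p_0=1$ is a limit.

By (\ref{pc}), $p_0<p_0^{\rm c}$. For any positive tolerances with disjoint balls, there is thus no saddle point once $n$ is large. This model is symmetric and has a monotone LR, so the hypotheses of the single-observation theorem of \cite{Levy} do not suffice for many observations. The test $\delta^*$ still achieves (\ref{value}).
\vskip 1ex

\noindent{\it Example 3:} For Cauchy, Student, logistic or symmetric Laplace noise, $\ln L$ is bounded and ii) holds. Thus $p_0=p_1=\infty$, and Theorem \ref{t1}a) applies to all tolerances with disjoint balls. This includes the Cauchy model, whose LR is not monotone.

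Even for a bounded, monotone LR and symmetric densities, $n_0$ cannot be chosen independently of the model. Fix any large $n$, so that $\overline R_n>\underline R_n$ in Example 2. Let $f_j^K$ be the densities of that example conditioned on $[-K,K]$, and let $\F_j^K$ be their balls. If $g\in\F_j$, redistributing its mass outside $[-K,K]$ according to $f_j^K$ produces a member of $\F_j^K$, by the data processing inequality. The mass moved tends to zero uniformly as $K\to\infty$. Conversely, $g\in\F_j^K$ satisfies $D(g|f_j)\le\epsilon_j+o(1)$, so mixing it with a vanishing fraction of $f_j$ brings it into $\F_j$. The balls thus converge in the Hausdorff distance of $L^1$, and both values in (\ref{game}) converge. For large $K$, the truncated model satisfies the conditions of Theorem \ref{t1}a), but has no saddle point at this $n$.

\section{Conclusion}
\label{sec:conc}

With a relative entropy tolerance, an exactly minimax likelihood ratio test exists for all large sample sizes if the tail indices of the nominal LR exceed the critical values (\ref{index}). Its least favorable densities depend on $n$ and converge to the Chernoff pair. If an index is below its critical value, the saddle point is lost. In either case the minimax error is given by (\ref{value}).

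Theorem \ref{t1} does not decide the borderline case $p_j=p_j^{\rm c}$, and neither theorem covers purely singular LR distributions, such as those on finite alphabets. The proof also gives no explicit value of $n_0$. In particular, we do not know whether the Gaussian model of Example 1 has a saddle point for every $n$.

\end{document}
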